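\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\tr{{\rm Tr}}
\def\la{\langle}
\def\ra{\rangle}
\def\ux{{\underline x}}
\def\cH{{\mathcal H}}
\def\frH{{\mathfrak H}}
\def\frh{{\mathfrak h}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cT{{\mathcal T}}
\def\cX{{\mathcal X}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\def\Bm{B_N^{\rm main}}
\def\Be{B_N^{\rm error}}

\title[Sharp and uniform derivation of the GP hierarchy]
{The sharp range for the strong derivation of the Gross-Pitaevskii hierarchy, and convergence uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Taliaferro derived the cubic defocusing GP hierarchy on $\R^3$ in the strong topology of the energy space $\cH^1_\xi$, for pair potentials $N^{3\beta-1}V(N^\beta x)$ with $\beta<1/4$. We prove that this convergence holds for all $\beta<2/3$, and that it fails for $2/3\le\beta\le1$ unless the limit is zero. After division by a Jastrow factor, the marginals converge for every $\beta<1$, in the trace-class energy norm and uniformly for $t\in\R$, provided that no mass or kinetic energy is lost at $t=0$. In the trace norm, the uniformity in time extends to $\beta=1$. The main tool is a higher order energy estimate valid for all $\beta<1$.
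\end{abstract}
\maketitle

\section{Introduction}

The Gross-Pitaevskii (GP) hierarchy describes the marginal density matrices of a dilute Bose gas in the limit of infinitely many particles. Most of its derivations rest on weak-* compactness. Chen and Taliaferro \cite{CT}, building on work of Chen and Pavlovi\'c \cite{CP}, obtained it as a strong limit in the energy space, for limits of arbitrary rank.

In this paper, we determine the exact range of scalings in which such a strong limit exists. We also identify the statement that replaces it for more singular interactions, and we prove convergence uniformly on the whole time axis.

The derivation of the cubic nonlinear Schr\"odinger equation (NLS) in three dimensions is due to Erd\H os, Schlein and Yau \cite{ESY1,ESY2,ESY3}, following \cite{EESY}. Other methods, which give rates for condensed initial data, were developed in \cite{BOS,Pickl,BS}. We describe the work closest to ours after introducing the model.

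\subsection{The model and its background}

Let $\Phi_N(t)\in L^2_{sym}(\R^{3N})$ be a normalized solution of $i\partial_t\Phi_N=H_N\Phi_N$, where
\[
H_N=-\sum_{j=1}^N\Delta_{x_j}+\frac1N\sum_{i<j}V_N(x_i-x_j),\qquad V_N(x)=N^{3\beta}V(N^\beta x).
\]
Here $0<\beta\le1$, and $V\in\mathcal S(\R^3)\setminus\{0\}$ is radial and nonnegative. For $\beta<1$ we normalize $\int V=1$. Put $A=1+H_N/N$. The energy condition of \cite{CT} is equivalent to
\begin{equation}\label{energy}
\la\Phi_N(0),A^k\Phi_N(0)\ra\le E^k\qquad(1\le k\le N)
\end{equation}
for some constant $E$. It is preserved by the flow.

\subsubsection{BBGKY hierarchy}
Let $\gamma_N^{(k)}=\tr_{k+1,\dots,N}|\Phi_N\ra\la\Phi_N|$ and $\Gamma_N=(\gamma_N^{(k)})_k$. Write $\Delta_\pm=\sum_{j\le k}(\Delta_{x_j}-\Delta_{x_j'})$, $\cL=i\partial_t+\Delta_\pm$ and $U(t)=e^{it\Delta_\pm}$. For $h\in\R^3$, set
\[
(B^+_{j,h}\gamma^{(k+1)})(\ux_k;\ux_k')=\gamma^{(k+1)}(\ux_k,x_j+h;\ux_k',x_j+h),
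\]
and define $B^-_{j,h}$ with $x_j'+h$ in place of $x_j+h$. Then
\begin{equation}\label{bbgky}
\cL\gamma_N^{(k)}=\Bm\gamma_N^{(k+1)}+\Be\gamma_N^{(k)},
\end{equation}
where
\begin{align*}
\Bm&=\frac{N-k}N\sum_{j\le k}\int V_N(h)(B^+_{j,h}-B^-_{j,h})\,dh,\\
\Be\gamma^{(k)}&=\frac1N\sum_{i<j\le k}[V_N(x_i-x_j),\gamma^{(k)}].
\end{align*}

\subsubsection{GP hierarchy and NLS}
With $B=\sum_{j\le k}(B^+_{j,0}-B^-_{j,0})$, the GP hierarchy reads $\cL\gamma^{(k)}=\kappa_0B\gamma^{(k+1)}$. The coupling constant is $\kappa_0=1$ for $\beta<1$, and $8\pi$ times the scattering length of $V$ for $\beta=1$. Let $\phi_t$ solve $i\partial_t\phi_t=-\Delta\phi_t+\kappa_0|\phi_t|^2\phi_t$ with $\phi_0=\phi$. Every probability measure $\mu$ on a bounded subset of $H^1(\R^3)$ gives a solution
\begin{equation}\label{flow}
\Gamma(t)=(\gamma^{(k)}(t))_k,\qquad\gamma^{(k)}(t)=\int(|\phi_t\ra\la\phi_t|)^{\otimes k}\,d\mu(\phi).
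\end{equation}

\subsubsection{Strong convergence}
Let $S_j=(1-\Delta_{x_j})^{1/2}$ and $R_k=S_1\cdots S_k$. We use the norms
\begin{align*}
\|\gamma^{(k)}\|_{H^1}&=\|R_k\gamma^{(k)}R_k\|_{\rm HS},&\|\Gamma\|_{\cH^1_\xi}&=\sum_k\xi^k\|\gamma^{(k)}\|_{H^1},\\
\|\gamma^{(k)}\|_{\frh^1}&=\tr|R_k\gamma^{(k)}R_k|,&\|\Gamma\|_{\frH^1_\xi}&=\sum_k\xi^k\|\gamma^{(k)}\|_{\frh^1}.
\end{align*}
The operator $P_{\le K}$ deletes the components with $k>K$.

The main theorem of \cite{CT} assumes $\beta<1/4$, \eqref{energy}, and convergence of $\Gamma_N(0)$ in $\cH^1_{\xi'}$. For $K(N)\sim\log N$, it gives $P_{\le K(N)}\Gamma_N\to\Gamma$ in $L^\infty_{[0,T]}\cH^1_\xi$, together with convergence of the interaction terms in $L^2_{[0,T]}\cH^1_\xi$.

The proof uses the estimates of Klainerman and Machedon \cite{KM}. Their space-time bound was verified for weak-* limit points when $\beta\le2/7$ in \cite{XC}, and when $\beta<2/3$ and $\beta<1$ in \cite{CH1} and \cite{CH2}, where energy bounds are assumed. X.~Chen and Holmer \cite{CH3} proved strong $H^1$ convergence, with a rate, for $\beta<2/5$. They remark, without giving the proof, that their argument extends to $\beta<2/3$.

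\subsubsection{Correlations and energy estimates}
The argument of \cite{CH3} needs the bound $\|\gamma_N^{(k)}\|_{H^1}\le C^k$. This has been deduced from \eqref{energy} for $\beta<3/5$ and $N\ge N_0(k)$; see \cite{EESY,ESY1,CH1}. For larger $\beta$, one follows \cite{ESY2,CH2} and divides out the short range correlations. Let $f$ solve
\[
-2\Delta f+N^{-1}V_Nf=0,\qquad f(x)\to1\quad(|x|\to\infty),
\]
and define
\[
G_k=\prod_{i<j\le k}f(x_i-x_j),\qquad\alpha_N^{(k)}=G_k^{-1}\gamma_N^{(k)}G_k^{-1},\qquad\mathcal A_N=(\alpha_N^{(k)})_k.
\]
The bound $\|\alpha_N^{(k)}\|_{\frh^1}\le C^k$ is among the hypotheses of \cite{CH2}. The estimates of \cite{ESY2,ESY3} concern $k\le2$, or contain spatial cutoffs.

\subsubsection{Long times}
The results above concern bounded time intervals. Dietze and Lee \cite{DL} obtained bounds uniform in time for weak interactions and product data, in the mean field scaling and some intermediate scalings. Scattering for the limiting hierarchy was proved in \cite{CHPS2}.

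\subsection{Outline of the results}
\begin{itemize}
\item\underline{\em Energy estimates.} For all $\beta<1$, condition \eqref{energy} implies $\|\alpha_N^{(k)}\|_{\frh^1}\le M^k$ for $k\le N^{(1-\beta)/4}$ (Section \ref{sec-energy}).
\item\underline{\em The sharp range.} The derivation in $\cH^1_\xi$ holds for $\beta<2/3$ (Section \ref{sec-derivation}). It is false for $2/3\le\beta\le1$ (Section \ref{sec-sharp}).
\item\underline{\em Beyond the threshold.} For all $\beta<1$, the sequence $\mathcal A_N$ converges in the stronger topology of $\frH^1_\xi$, if it does so initially (Section \ref{sec-global}).
\item\underline{\em Uniformity in time.} This last convergence is uniform on $\R$. So is the trace norm convergence at $\beta=1$ (Section \ref{sec-global}).
\end{itemize}

\section{Statement of the Main Theorems}

We rely on three known results.
\begin{itemize}
\item[(F)] \emph{Weak quantum de Finetti theorem} \cite{AN,LNR}. Suppose that the marginals of a sequence of bosonic $N$-particle states converge weak-* in the trace class for each $k$. Then the limits equal $\int(|\phi\ra\la\phi|)^{\otimes k}d\mu$ for a probability measure $\mu$ on the unit ball of $L^2(\R^3)$.
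\item[(U)] \emph{Uniqueness} \cite{CHPS}. Suppose that a mild solution of the GP hierarchy is such a limit at each time, and that $\sup_t\|\gamma^{(k)}(t)\|_{\frh^1}\le M^k$ for all $k$. Then it is given by \eqref{flow}.
\item[(S)] \emph{Scattering} \cite{GV}. If $\phi\in H^1(\R^3)$, then $e^{-it\Delta}\phi_t$ converges in $H^1$ as $t\to\pm\infty$.
\end{itemize}
In Theorems \ref{thm-main} and \ref{thm-renorm}, $\mu$ is the measure given by (F) at $t=0$, and $\Gamma$ is defined by \eqref{flow}. We show in Section \ref{ssec-cons} that $\mu$ is carried by a bounded subset of $H^1$.

\begin{thm}\label{thm-main}
Let $0<\beta<2/3$. Assume \eqref{energy}, and assume that $\gamma_N^{(k)}(0)$ converges in $H^1$ for each $k$. Let $K(N)\to\infty$ with $K(N)\le N^{(2-3\beta)/8}$. There is $\xi>0$, depending only on $E,\beta,V$, such that for every $T>0$,
\begin{align*}
P_{\le K(N)}\Gamma_N&\to\Gamma&&\text{in }L^\infty_{[-T,T]}\cH^1_\xi,\\
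\Bm P_{\le K(N)}\Gamma_N&\to B\Gamma&&\text{in }L^2_{[-T,T]}\cH^1_\xi.
\end{align*}
Moreover, $\Be P_{\le K(N)}\Gamma_N\to0$ in $L^2_{[-T,T]}\cH^1_\xi$ if $\beta<2/7$. This last limit fails if $\beta\ge2/7$ and $\Gamma\ne0$.
\end{thm}

No choice of initial data enlarges the range of $\beta$.

\begin{thm}\label{thm-sharp}
Let $2/3\le\beta\le1$ and assume \eqref{energy}. If, for some $t$, a subsequence of $\gamma_N^{(2)}(t)$ converges in $H^1$, then its limit is zero.
\end{thm}

For $\beta<1$, the obstruction is removed by the factor $G_k$.

\begin{thm}\label{thm-renorm}
Let $0<\beta<1$. Assume \eqref{energy}, that $\gamma_N^{(k)}(0)\rightharpoonup^*\gamma^{(k)}(0)$ for each $k$, and that
\begin{equation}\label{noloss}
\tr\,(1-\Delta)\gamma_N^{(1)}(0)\to\tr\,(1-\Delta)\gamma^{(1)}(0).
\end{equation}
Let $K(N)\to\infty$ with $K(N)\le N^{(1-\beta)/4}$. Then, for some $\xi=\xi(E,\beta,V)>0$,
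\[
\lim_{N\to\infty}\ \sup_{t\in\R}\|P_{\le K(N)}\mathcal A_N(t)-\Gamma(t)\|_{\frH^1_\xi}=0.
\]
If $\beta<2/3$ and $K(N)\le N^{(2-3\beta)/8}$, the same holds with $\Gamma_N$ in place of $\mathcal A_N$.
\end{thm}

The uniformity in time comes from a general principle, which includes $\beta=1$.

\begin{thm}\label{thm-uniform}
Let $0<\beta\le1$ and $\la\Phi_N,H_N\Phi_N\ra\le CN$. Suppose that $\gamma_N^{(k)}(t)\rightharpoonup^*\gamma^{(k)}(t)$ for each $t$, where $\gamma^{(k)}$ is given by \eqref{flow} with a probability measure $\mu$ on $\{\phi\in H^1:\|\phi\|_2=1\}$. Then
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{t\in\R}\tr\,|\gamma_N^{(k)}(t)-\gamma^{(k)}(t)|=0.
\end{equation}
\end{thm}

\subsection{Remarks}
\begin{itemize}
\item Let $\beta=1$, $\la\Phi_N,H_N\Phi_N\ra\le CN$, and $\gamma_N^{(1)}(0)\to|\phi\ra\la\phi|$ in trace norm, with $\phi\in H^1$. The main theorem of \cite{ESY3} states that $\gamma_N^{(k)}(t)\to(|\phi_t\ra\la\phi_t|)^{\otimes k}$ in trace norm for each $k$ and $t$. By Theorem \ref{thm-uniform}, this convergence is uniform on $\R$, with no smallness assumption.
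\item Condition \eqref{noloss} is necessary for the conclusion of Theorem \ref{thm-renorm}, because $\alpha_N^{(1)}=\gamma_N^{(1)}$. Appendix \ref{app-data} constructs data satisfying the hypotheses of Theorems \ref{thm-main} and \ref{thm-renorm} for any prescribed condensate in $H^1$.
\item Theorem \ref{thm-main}, like the theorem of \cite{CT}, allows mass and energy to be lost in the limit. We do not know whether its convergence is uniform on $\R$ when \eqref{noloss} fails. We prove no rates, and the bounds on $K(N)$ are not optimized.
\end{itemize}

\section{Notation and Basic Estimates}

We set
\[
\ell=N^{-\beta},\quad\lambda=N^{\beta-1},\quad\eps=N^{3\beta/2-1},\quad v=V_N/N,\quad d(x)=|x|+\ell.
\]
We write $W_{ij}=W(x_i-x_j)$ and $p_j=-i\nabla_j$, and $\|\cdot\|$ is the $L^2$ norm. The number $N$ is always large. Constants $C$ are independent of $N,k,t$. The constant $M$ depends only on $E,\beta,V$, and is enlarged finitely many times.

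\subsection{Multiplication operators}
In the next lemma, $F$ may depend on further variables.

\begin{lemma}\label{lm-mult}
\begin{enumerate}
\item[(a)] $\|W_{12}F\|\le C\|W\|_3\|S_1F\|$ and $\|d_{12}^{-1}F\|\le2\|S_1F\|$.
\item[(b)] The restrictions $F_h=F|_{x_2=x_1+h}$ satisfy $\|F_h\|\le C\|S_1S_2F\|$ and $\|F_h-F_0\|\le C|h|^{1/4}\|S_1S_2F\|$. Hence $\|W_{12}F\|\le C\|W\|_2\|S_1S_2F\|$.
\item[(c)] $\|W_{12}\widetilde W_{13}F\|\le C_s\|W\|_s\|\widetilde W\|_s\|S_1S_2S_3F\|$ for $s>2$.
\item[(d)] $\|R_kW_{ij}F\|\le C(\|W\|_\infty+\|\nabla W\|_3+\|\nabla^2W\|_2)\|R_kF\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is given by the Sobolev and Hardy inequalities. Part (b) follows from the Cauchy-Schwarz inequality in Fourier space, since
\[
\sup_P\int\la p\ra^{-3/2}\la P-p\ra^{-2}dp<\infty.
\]
For (c), fix the total momentum $P$, and use the H\"older and Hausdorff-Young inequalities in the two relative variables. What is needed is a uniform $L^s(\R^6)$ bound on $(\la p_2\ra\la p_3\ra\la P-p_2-p_3\ra)^{-1}$. This follows from Young's inequality, as $\la\cdot\ra^{-s}\in L^{3/2}$. Part (d) follows from the Leibniz rule, (a) and (b).
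\end{proof}

For $\beta<1$, part (b) gives the operator norm limit
\begin{equation}\label{delta}
R_2^{-1}V_N(x_1-x_2)R_2^{-1}\to R_2^{-1}\delta_0(x_1-x_2)R_2^{-1},
\end{equation}
where $\delta_0$ is the Dirac mass.

\subsection{The Jastrow factor}
Let $\beta<1$. The function $F(y)=f(\ell y)$ solves $F=1-\frac\lambda{8\pi}|\cdot|^{-1}*(VF)$. A Neumann series gives $F=1+O(\lambda)$. Differentiating the equation shows that $VF$ is bounded in $\mathcal S$. Thus, with $a=\nabla f/f$,
\begin{equation}\label{fbounds}
|\nabla^m(f^{\pm1}-1)|\le C_mN^{-1}d^{-1-m},\qquad|\nabla^ma|\le C_mN^{-1}d^{-2-m}.
\end{equation}
A dyadic decomposition in $d$ then yields
\begin{equation}\label{ahat}
|\widehat a(\eta)|\le C_nN^{-1}|\eta|^{-1}\la\ell\eta\ra^{-n}.
\end{equation}
By Lemma \ref{lm-mult}(d), uniformly in $h\in\R^3$,
\begin{equation}\label{fmult}
\|R_k(f^{\pm1}(x_i-x_j-h)-1)F\|\le C\eps\|R_kF\|.
\end{equation}
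Finally, the equation for $f$ gives the identity used in \cite{CH2},
\begin{gather}
G_k^{-1}\Big(\sum_{j\le k}p_j^2+\sum_{i<j\le k}v_{ij}\Big)G_k=\sum_{j\le k}p_j^2+Q,\label{conj}\\
Q=-2\sum_{i<j\le k}a_{ij}\cdot(\nabla_i-\nabla_j)-\sum_{\substack{i,j,m\le k\\\text{distinct}}}a_{ij}\cdot a_{im}.\nonumber
\end{gather}

\section{Higher Order Energy Estimates}\label{sec-energy}

The classical induction \cite{EESY} controls a second derivative in one of the variables along with $R_k\Phi_N$. We avoid this extra derivative by treating $(H_N+N)\psi=NA\psi$ as an elliptic equation and testing it against a smoothed function. The interaction with the remaining $N-k$ particles is handled by a large deviation bound.

\subsection{The field of the remaining particles}

\begin{lemma}\label{lm-dom}
Let $0<\beta\le1$ and $m\le N$. For symmetric $\psi\in D(A^{m/2})$, there is a symmetric $\Psi\ge|\psi|$ with $\|R_m\Psi\|\le\|A^{m/2}\psi\|$.
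\end{lemma}

\begin{proof}
Let $A_0=N^{-1}\sum_jS_j^2$. Since $V\ge0$, the Trotter formula gives $|e^{-sA}\chi|\le e^{-sA_0}|\chi|$. Integrating against $s^{m/2-1}ds$, we find $|\psi|\le\Psi:=A_0^{-m/2}|A^{m/2}\psi|$. Symmetry and Maclaurin's inequality for elementary symmetric polynomials give $\|R_m\Psi\|^2\le\la\Psi,A_0^m\Psi\ra$.
\end{proof}

For the rest of this section, let $\beta<1$, $\delta=(1-\beta)/4$ and $k\le N^\delta$. Thus $\lambda=N^{-4\delta}$. Let $\cE_k$ be the set of symmetric $\psi$ with $\|A^{j/2}\psi\|^2\le E^j$ for all integers $0\le j\le N/2+2k$. Then
\[
\Phi_N(t)\in\cE_{k+2},\qquad\cE_{k+1}\subset\cE_k,\qquad E^{-1}A\,\cE_{k+1}\subset\cE_k.
\]
Since $V$ is smooth, $D(A^{j/2})=H^j(\R^{3N})$, and all norms below are finite. Put
\[
u_k(\psi)=R_kG_k^{-1}\psi.
\]

\begin{lemma}\label{lm-field}
Let $W=\ell d^{-4}$, $\psi\in\cE_k$, $u=u_k(\psi)$ and $i\le k$. Then
\[
\|W_{i,k+1}^{1/2}S_i^{-1}u\|\le CN^{\delta/2}(\|u\|+1).
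\]
\end{lemma}

\begin{proof}
By symmetry, we may replace $W_{i,k+1}$ by $\overline W(x_i)$, where
\[
\overline W(x)=\frac1{N-k}\sum_{j>k}W(x-x_j).
\]
Newton's theorem gives $W*|\cdot|^{-1}\le Cd^{-1}$. The Schur test for $\overline W^{1/2}(-\Delta)^{-1}\overline W^{1/2}$ therefore shows that
\[
\overline W\le C\varrho\,(-\Delta),\qquad\varrho:=\sup_x\frac1N\sum_{j>k}\frac1{d(x-x_j)}\le\ell^{-1}.
\]
As $\varrho$ commutes with $R_k$, we obtain, with $\varphi=G_k^{-1}\psi$,
\begin{equation}\label{split}
\|W_{i,k+1}^{1/2}S_i^{-1}u\|^2\le CN^\delta\|u\|^2+C\ell^{-1}\|\1_{\varrho>N^\delta}\varphi\|\,\|R_k^2\varphi\|.
\end{equation}

Comparing $x$ with the nearest $x_n$, $n>k$, gives $\varrho\le2\max_nZ_n$, where $Z_n=\sum_{j=1}^N(Nd_{nj})^{-1}$. Each summand is at most $\lambda$. Hence, for $m=\lfloor1/\lambda\rfloor$,
\[
(Z_1-1)_+^m\le N^{-m}\sum_{\substack{j_1,\dots,j_m\ge2\\\text{distinct}}}d_{1j_1}^{-1}\cdots d_{1j_m}^{-1}.
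\]
By Lemma \ref{lm-dom} and $|x|^{-1}\le1-\Delta$, the integral of the right side against $|\psi|^2$ is at most $E^m$. Thus
\[
\|\1_{\varrho>N^\delta}\psi\|^2\le NE^m(N^\delta/2-1)^{-m}\le e^{-1/\lambda}.
\]
Also $|\varphi|\le(1+C\lambda)^{k^2}|\psi|\le2|\psi|$.

A crude bound suffices for $\|R_k^2\varphi\|$. Multiplication by $v_{ij}$ or $f_{ij}^{-1}$ increases $\|R_n^2\,\cdot\|$ by a factor of at most $N^C$. Therefore
\[
\|R_{n+1}^2\psi\|\le N\|R_n^2A_0\psi\|\le N\|R_n^2A\psi\|+N^C\|R_n^2\psi\|.
\]
By induction $\|R_k^2\psi\|\le N^{Ck}\|A^k\psi\|$, and so $\|R_k^2\varphi\|\le N^{Ck^2}$. Since $k^2\log N=o(1/\lambda)$, the last term of \eqref{split} is at most $1$.
\end{proof}

\subsection{The induction}

\begin{prop}\label{prp-energy}
For $k\le N^\delta$ and $\psi\in\cE_{k+1}$,
\begin{equation}\label{ubound}
\|u_k(\psi)\|^2\le M^k.
\end{equation}
Moreover, for fixed $k$ and $\Pi=\1_{|p_1|>L}$,
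\begin{equation}\label{tight}
\|\Pi u_k(\psi)\|\le C_k\|\Pi S_1\psi\|^{2^{-k}}+o(1)
\end{equation}
as $N\to\infty$, uniformly in $L$ and $\psi$.
\end{prop}

\begin{proof}
We also allow $\Pi$ to be the identity. Write $y=x_{k+1}$, $\varphi=G_k^{-1}\psi$, $u=u_k(\psi)$, and
\[
\cT=N+\sum_{j\le k}p_j^2,\qquad\Theta_k=(N/\cT)^{1/2},\qquad H'=\sum_{j>k}p_j^2+\sum_{k<i<j}v_{ij}.
\]
Set $X_\Pi=\|\Pi u\|$ and $Y_\Pi=\|\Pi\Theta_kS_{k+1}u\|$. We drop the subscript when $\Pi$ is the identity.

\emph{Step 1: gaining a derivative in $y$.} By \eqref{conj},
\begin{equation}\label{elliptic}
(\cT+H')u=Nu_k(A\psi)-R_kQ\varphi-\sum_{i\le k<j}R_kv_{ij}\varphi.
\end{equation}
Take the inner product with $\Pi\cT^{-1}u$. Since $H'$ commutes with $\cT$ and $\Pi$, and $V\ge0$, the left side is at least
\[
X_\Pi^2+\frac{N-k}N\|\Pi\Theta_k\nabla_yu\|^2\ge\frac12(X_\Pi^2+Y_\Pi^2).
\]

For the terms of $Q$, we use $S_iS_j\le\cT$ and $|a|\le C\lambda d^{-1}$. Hardy's inequality in $x_2$ gives
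\[
\|\cT^{-1}R_k\,a_{12}\cdot\nabla_1\varphi\|\le\|a_{12}\cdot\nabla_1S_3\cdots S_k\varphi\|\le C\lambda X.
\]
Likewise,
\[
\|\cT^{-1}R_k\,a_{12}\cdot a_{13}\varphi\|\le\|S_2(a_{12}\cdot a_{13}S_4\cdots S_k\varphi)\|\le C\lambda^2N^\delta X.
\]
Indeed, if $\nabla_2$ falls on $a_{12}$, apply Lemma \ref{lm-mult}(c) with $s$ close to $2$, noting that $\|\nabla a\|_s\|a\|_s\le C\lambda^2\ell^{6/s-3}$. Otherwise, apply Hardy's inequality in $x_3$ and then in $x_1$. The total contribution of $Q$ is at most $C(k^2\lambda+k^3\lambda^2N^\delta)X^2\le CN^{-2\delta}X^2$.

By symmetry in $x_{k+1},\dots,x_N$, the last sum in \eqref{elliptic} contributes at most
\[
\sum_{i\le k}\|V_N(x_i-y)^{1/2}S_i\Pi\cT^{-1}u\|\,\|V_N(x_i-y)^{1/2}S_i^{-1}u\|.
\]
The first factor is at most $C\ell^{-1/2}\|S_{k+1}\cT^{-1/2}u\|=C\lambda^{1/2}Y$, by Lemma \ref{lm-mult}(a) in $y$. The second is bounded by Lemma \ref{lm-field}, since $V_N\le CW$. As $k\lambda^{1/2}N^{\delta/2}\le N^{-\delta/2}$, we arrive at
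\begin{equation}\label{step1}
X_\Pi^2+Y_\Pi^2\le2\|\Pi\Theta_ku_k(\psi)\|\,\|\Theta_ku_k(A\psi)\|+CN^{-\delta/2}(X^2+Y^2+1).
\end{equation}

\emph{Step 2: passing from $G_k$ to $G_{k+1}$.} We have $G_{k+1}^{-1}\psi=g\varphi$, where $g=\prod_{i\le k}(1+w(x_i-y))$ and $w=f^{-1}-1$. For fixed $y$, multiplication by $w(x_i-y)$ has norm at most $C\lambda$ on $L^2_{x_i}$ and $H^1_{x_i}$, hence also on $H^{-1}_{x_i}$.

The same bound holds for the norm $\|\cT^{-1/2}S_i\,\cdot\|$. To see this, freeze the other momenta. Then $\cT=S_i^2+c$ with $c>0$, and the squared dual norm is $\|\cdot\|^2+c\|\cdot\|_{H^{-1}}^2$. It follows that
\[
\|\Theta_kR_k(g-1)F\|\le Ck\lambda\|\Theta_kR_kF\|,
\]
which we apply to $F=\varphi$ and $F=\nabla_y\varphi$. When $\nabla_y$ falls on $g$, we use $\Theta_kS_i\le N^{1/2}$, $N|\nabla w|^2\le C\lambda W$ and Lemma \ref{lm-field}:
\[
\|\Theta_kR_k(\nabla_yg)\varphi\|\le CN^{1/2}\sum_{i\le k}\|(\nabla w)(x_i-y)S_i^{-1}u\|\le CN^{-\delta/2}(X+1).
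\]
Since $\Theta_{k+1}\le\Theta_k$, we conclude that
\begin{equation}\label{step2}
\|\Pi\Theta_{k+1}u_{k+1}(\psi)\|\le Y_\Pi+CN^{-\delta/2}(X+Y+1).
\end{equation}

\emph{Step 3: iteration.} Let $c_k=\sup_{\psi\in\cE_k}\|\Theta_ku_k(\psi)\|$, so that $c_1\le E^{1/2}$. Take $\Pi$ to be the identity. For $\psi\in\cE_{k+1}$, \eqref{step1} gives $X^2+Y^2\le4Ec_k^2+1$. Then \eqref{step2} gives $c_{k+1}+1\le CE^{1/2}(c_k+1)$. This proves \eqref{ubound}.

For $\Pi=\1_{|p_1|>L}$, set $\tau_k=\|\Pi\Theta_ku_k(\psi)\|$. The same two inequalities now give $X_\Pi+\tau_{k+1}\le C_k\tau_k^{1/2}+o(1)$. Since $\tau_1\le\|\Pi S_1\psi\|$, \eqref{tight} follows.
\end{proof}

\subsection{Bounds on the marginals}\label{ssec-cons}
Assume \eqref{energy}. For all $t$ and $k\le N^\delta$, we claim that
\begin{equation}\label{abound}
\|\alpha_N^{(k)}(t)\|_{\frh^1}\le M^k,\qquad\|\Delta_{x_1}\alpha_N^{(k)}(t)\|_{H^1}\le N^CM^k.
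\end{equation}
The first bound is \eqref{ubound}. For the second, \eqref{elliptic} and Lemma \ref{lm-mult}(d) give
\[
\|\cT u\|\le\|(\cT+H')u\|\le N\|u_k(A\psi)\|+N^C\|\cT u\|^{1/2}\|u\|^{1/2},
\]
so that $\|\cT u\|\,\|u\|\le N^CM^k$.

For fixed $k$, we have $\|G_k^{-1}-1\|_\infty=O(\lambda)$, so $\alpha_N^{(k)}-\gamma_N^{(k)}\to0$ in trace norm, uniformly in $t$. Weak-* limits of $\gamma_N^{(k)}$ therefore inherit the first bound in \eqref{abound}. In particular $\int\|\phi\|_{H^1}^{2k}d\mu\le M^k$ for all $k$, and $\|\phi\|_{H^1}^2\le M$ holds $\mu$-almost everywhere.

If $\beta<2/3$ and $k\le N^{(2-3\beta)/8}$, then $k^2\eps\to0$, and \eqref{fmult} gives
\begin{equation}\label{gbound}
\|\gamma_N^{(k)}(t)\|_{\frh^1}\le M^k,\qquad\|\gamma_N^{(k)}(t)-\alpha_N^{(k)}(t)\|_{\frh^1}\le Ck^2\eps M^k.
\end{equation}

\section{Derivation of the GP Hierarchy for $\beta<2/3$}\label{sec-derivation}

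In this section, we prove the first two limits in Theorem \ref{thm-main}. Let $\sigma=(2-3\beta)/4$, so that $\eps=N^{-2\sigma}$. Let $I=[0,T]$ with $T\le1$.

As in \cite{CH1,CH2}, we use Bourgain spaces. For $s=0,1$, let $\|F\|_{\cX^{s,b}}=\|U(-t)F\|_{H^b_t(\R;H^s)}$, where $H^0=L^2$. Let $\cX_I^{s,b}$ be the space of restrictions to $I$. For $1/2<b<1$, the standard linear estimates \cite[Section 2.6]{Tao} and \eqref{KM} give
\begin{gather}
\|F\|_{\cX_I^{1,b}}\le C_b\big(\|F(0)\|_{H^1}+\|\cL F\|_{\cX_I^{1,b-1}}\big),\label{lin1}\\
\|F\|_{L^\infty_IH^1}+\sup_h\|B^\pm_{j,h}F\|_{L^2_IH^1}\le C_b\|F\|_{\cX_I^{1,b}}.\label{lin2}
\end{gather}
The constants do not depend on the number of variables.

\subsection{The conjugated error term}
Let $Q'$ denote the operator $Q$ acting on the primed variables.

\begin{lemma}\label{lm-Q}
Let $0<\nu<1/2$, $b=1/2+\nu/4$, $k\le\log N$ and $\alpha=\alpha_N^{(k)}$. Then
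\[
\|(Q-Q')\alpha\|_{\cX_I^{1,b-1}}\le C_\nu k^3\eps N^{C\nu}\big(\|\alpha\|_{\cX_I^{1,b}}+M^k\big),
\]
where $C$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
It suffices to treat $Q$, since $Q'\alpha$ is the kernel of the adjoint of $Q\alpha$.

\emph{Two-body terms.} Consider $a_{12}\cdot(\nabla_1-\nabla_2)\alpha$. Let $\Lambda\ge\ell^{-1}$ be a large fixed power of $N$. By \eqref{abound} and Lemma \ref{lm-mult}(d), the part of $\alpha$ with $|p_1-p_2|>2\Lambda$ contributes at most $N^C\Lambda^{-1}M^k\le\eps M^k$ in $L^2_IH^1$.

For the rest, take any extension of $\alpha$ and argue by duality in Fourier space. Freeze the time frequency, $P=p_1+p_2$, and all other momenta. Let $q'$ and $q$ be the input and output values of $(p_1-p_2)/2$, so $|q'|\le\Lambda$. Put
\[
\eta=q-q',\qquad m(q')=\min_\pm\la P/2\pm q'\ra.
\]
The modulation weights are $\la c+2|q'|^2\ra$ and $\la c+2|q|^2\ra$, for some $c\in\R$. Note that $\max_\pm|P/2\pm q'|\ge|q'|$ and $\la q\ra\le C\Lambda\la\ell\eta\ra$. By \eqref{ahat}, the kernel of our operator, conjugated by the Sobolev weights, is at most $C\Lambda^\nu\la q\ra^{-\nu}\cK(q,q')$, where
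\[
\cK(q,q')=\frac{|q'|}{N|\eta|}\Big(1+\frac{|\eta|}{\la q'\ra}\Big)\Big(1+\frac{|\eta|}{m(q')}\Big)\la\ell\eta\ra^{-4}.
\]
We claim that, with surface measure on the spheres and $\rho'\le\Lambda$,
\begin{equation}\label{sphere}
(\rho\rho')^{-1/2}\|\cK\|_{L^2(|q'|=\rho')\to L^2(|q|=\rho)}\le C\eps(\log N)^{1/2}.
\end{equation}
A ball of radius $r$ meets any sphere in area at most $Cr^2$. In particular, $\int_{|q'|=\rho'}m^{-2}\le C\log N$.

If $1/2\le\rho/\rho'\le2$, then
\[
(\rho\rho')^{-1/2}\cK\le CN^{-1}(|\eta|^{-1}+m^{-1})\la\ell\eta\ra^{-4}.
\]
The first term has norm at most $C\lambda$, by the Schur test. The second has Hilbert-Schmidt norm at most $C\lambda(\log N)^{1/2}$. This suffices, as $\lambda\le\eps$.

Otherwise $|\eta|$ is comparable to $\rho_*=\max(\rho,\rho')$. The $L^2$ norm of $1+\rho_*/m$ on the product of the spheres is at most $C\rho\rho_*(\log N)^{1/2}$. Hence the left side of \eqref{sphere} is at most $C(\log N)^{1/2}$ times
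\[
\frac{(\rho\rho')^{1/2}}N\Big(1+\frac{\rho_*}{\la\rho'\ra}\Big)\la\ell\rho_*\ra^{-4}\le\frac CN\la\rho_*\ra^{3/2}\la\ell\rho_*\ra^{-4}\le C\eps.
\]
This proves \eqref{sphere}. Now integrate in $\rho$ and $\rho'$, using the Cauchy-Schwarz inequality and
\[
\sup_c\int_0^\infty\Big(\la c+2\rho^2\ra^{-2b}+\la c+2\rho^2\ra^{2b-2}\la\rho\ra^{-2\nu}\Big)\rho\,d\rho<\infty.
\]
The required bound for the two-body terms follows.

\emph{Three-body terms.} The Kato-Yajima estimate \cite{KY} states that
\[
\||x|^{-1}e^{it\Delta}g\|_{L^2(\R\times\R^3)}\le C\|g\|.
\]
In the relative variable, it gives $\|d_{12}^{-1}F\|\le C_\nu\|F\|_{\cX^{0,b}}$. Since $(1-\nu)b\le1-b$, interpolation and duality yield
\[
\|F\|_{\cX^{0,b-1}}\le C_\nu\|d_{12}^{1-\nu}F\|.
\]
Apply at most one derivative in each variable to $a_{12}\cdot a_{13}\alpha$. Up to exchanging $x_2$ and $x_3$, we must then bound the $L^2$ norms of
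\[
N^{-2}d_{12}^{-1-\nu-m}d_{13}^{-2-n}|\partial\alpha|,\qquad0\le m\le2,\quad0\le n\le1.
\]
Here $\partial\alpha$ is undifferentiated in at least $m+n$ of the variables $x_1,x_2,x_3$.

If $m+n\le2$, Hardy's inequality in those variables, with $x_1$ used last, absorbs $m+n$ of the two factors $d_{12}^{-1}$, $d_{13}^{-1}$. The remaining coefficient is at most $N^{-2}\ell^{-3-\nu}=\eps^2\ell^{-\nu}$. If $m+n=3$, Lemma \ref{lm-mult}(c) with $6/s=3-\nu$ gives the factor $C_\nu\eps^2\ell^{-2\nu}$. Each term is therefore at most $C_\nu\eps^2N^{2\nu}M^k$.
\end{proof}

Set $\theta_N^{(k)}=\Bm\gamma_N^{(k+1)}$, and define $r^{(k)}$ by
\begin{equation}\label{rdef}
\gamma_N^{(k)}(t)=U(t)\gamma_N^{(k)}(0)-i\int_0^tU(t-s)\theta_N^{(k)}(s)\,ds+r^{(k)}(t).
\end{equation}
Lemma \ref{lm-mult}(b) in the variables $x_{k+1},x_{k+1}'$ and \eqref{gbound} give the crude bound
\begin{equation}\label{crude}
\|\theta_N^{(k)}(t)\|_{H^1}\le N^CM^k\qquad(k+1\le N^{(2-3\beta)/8}).
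\end{equation}

\begin{prop}\label{prp-r}
For $k\le\log N$,
\[
\|r^{(k)}\|_{L^\infty_IH^1}+\|\Bm r^{(k)}\|_{L^2_IH^1}\le N^{-\sigma}\big(M^k+\|\theta_N^{(k)}\|_{L^2_IH^1}\big).
\]
\end{prop}

\begin{proof}
Since $r^{(1)}=0$, let $k\ge2$. We drop the indices and put $D=M^k+\|\theta\|_{L^2_IH^1}$. Let $\mathbf G=G_k(\ux_k)G_k(\ux_k')$ and $w=\alpha-(\gamma-r)$. By \eqref{bbgky} and \eqref{conj},
\[
\cL w=(Q-Q')\alpha+(\mathbf G^{-1}-1)\theta,\qquad w(0)=(\mathbf G^{-1}-1)\gamma(0).
\]
By \eqref{fmult}, $\mathbf G^{\pm1}-1$ has norm at most $Ck^2\eps$ on $H^1$. Also $\|\gamma-r\|_{\cX_I^{1,b}}\le C_\nu D$. Thus \eqref{lin1} and Lemma \ref{lm-Q} give
\[
\|w\|_{\cX_I^{1,b}}\le C_\nu k^3\eps N^{C\nu}\big(\|w\|_{\cX_I^{1,b}}+D\big).
\]
The left side is finite by \eqref{abound} and \eqref{crude}. Fixing $\nu$ small, we obtain $\|w\|_{\cX_I^{1,b}}\le N^{-3\sigma/2}D$ and $\|\alpha\|_{\cX_I^{1,b}}\le CD$.

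Now $r=w+(\mathbf G-1)\alpha$, and \eqref{lin2} handles $w$. The second term is at most $Ck^2\eps D$ in $L^\infty_IH^1$. Moreover,
\[
B^\pm_{j,h}\big((\mathbf G-1)\alpha\big)=(B^\pm_{j,h}\mathbf G-1)\,B^\pm_{j,h}\alpha.
\]
The function $B^\pm_{j,h}\mathbf G$ is $f(h)=1+O(\lambda)$ times at most $k^2$ translates of $f$, each evaluated at the difference of two distinct variables. By \eqref{fmult} and \eqref{lin2}, the right side is at most $Ck^2\eps D$ in $L^2_IH^1$. Integrate against $V_N(h)\,dh$ and sum over $j$.
\end{proof}

\subsection{Proof of the first two limits in Theorem \ref{thm-main}}
Let $\theta^{(k)}=B\gamma^{(k+1)}$. Conservation of energy and the Strichartz estimates bound $\phi_t$ in $L^\infty_tH^1\cap L^2_tW^{1,6}$ on every unit interval, uniformly for $\mu$-almost all $\phi$. Hence $|\phi_t|^2\phi_t$ is bounded in $L^2_tH^1$, and on every unit interval
\[
\|\gamma^{(k)}\|_{L^\infty_t\frh^1}+\|\theta^{(k)}\|_{L^2_tH^1}\le M^k.
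\]
By \eqref{lin1}, $\|\gamma^{(k)}\|_{\cX_I^{1,b}}\le CM^k$. Spatial translations are strongly continuous on this space, so \eqref{lin2} gives $(\Bm-B)\gamma^{(k+1)}\to0$ in $L^2_IH^1$.

Let $z^{(k)}=\theta_N^{(k)}-\theta^{(k)}$. By \eqref{rdef}, $z=\Xi+\cJ z$, with $\cJ$ as in Appendix \ref{app-KM} and
\begin{align*}
\Xi^{(k)}={}&\Bm U(t)\big(\gamma_N^{(k+1)}(0)-\gamma^{(k+1)}(0)\big)\\
&+(\Bm-B)\gamma^{(k+1)}+\Bm r^{(k+1)}.
\end{align*}
Following \cite{CP}, we iterate this identity up to the level $n=\lfloor c\log N\rfloor$. We choose $0<c\le1$ so that the constant in \eqref{board} satisfies $C_0^n\le N^{\sigma/2}$. For $k<n$, \eqref{KM} and Proposition \ref{prp-r} give
\[
\|\Xi^{(k)}\|_{L^2_IH^1}\le e_{N,k}+N^{-\sigma}\|z^{(k+1)}\|_{L^2_IH^1},
\]
where $e_{N,k}\le M^k$, and $e_{N,k}\to0$ for each $k$.

For small $\zeta>0$, define $T$ by $C_0T^{1/2}=\zeta/2$, and set $Z_N=\max_{k\le n}\zeta^k\|z^{(k)}\|_{L^2_IH^1}$. Apply \eqref{board} to
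\[
z^{(k)}=\sum_{0\le j<n-k}(\cJ^j\Xi)^{(k)}+(\cJ^{n-k}z)^{(k)},
\]
using \eqref{crude} for the last term. This gives
\[
Z_N\le\sum_{m<n}(C_0\zeta)^me_{N,m}+2\zeta^{-1}N^{-\sigma/2}Z_N+N^C(C_0\zeta M)^n.
\]
Fix $\zeta=\zeta(E,\beta,V)$ so small that $C_0\zeta M<1$ and the last term tends to zero. Then $Z_N\to0$. For each $k$, it follows that $\theta_N^{(k)}\to\theta^{(k)}$ in $L^2_IH^1$. By \eqref{rdef} and Proposition \ref{prp-r}, also $\gamma_N^{(k)}(t)\to\gamma^{(k)}(t)$ in $H^1$, uniformly on $I$.

We have $\|\theta_N^{(k)}\|_{L^2_IH^1}\le M_1^k$ for all $k<K(N)$, with $M_1=M_1(E,\beta,V)$. For $k\le n$, this follows from $Z_N\le1$. For $k>n$, it follows from \eqref{crude}, since then $N\le e^{k/c}$. Together with \eqref{gbound}, dominated convergence in $k$ gives both limits on $I$, for small $\xi$.

The hypotheses hold again at time $T$, with the same $E$. We can therefore repeat the argument with the same $T$ and $\xi$, in both time directions, and cover any bounded interval. \qed

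\section{Sharpness}\label{sec-sharp}

Both negative results use the following observation.

\begin{lemma}\label{lm-diag}
Let $\gamma^{(2)}$ be as in {\rm(F)}, with $\|\gamma^{(2)}\|_{H^1}<\infty$. If the restriction $\gamma^{(2)}(x,x;\cdot)$ vanishes, then $\phi=0$ holds $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
For $c\in C_c^\infty(\R^3)$, mollification and Lemma \ref{lm-mult}(b) give
\[
\int\Big|\int\overline c\,\phi^2dx\Big|^2d\mu(\phi)=\iint\overline{c(x)}c(y)\gamma^{(2)}(x,x;y,y)\,dx\,dy=0.
\]
Let $c$ range over a countable dense set.
\end{proof}

\subsection{The error term in Theorem \ref{thm-main}}
By Lemma \ref{lm-mult}(d) and \eqref{gbound}, $\|\Be\gamma_N^{(k)}\|_{H^1}\le Ck^2N^{7\beta/2-1}M^k$. This settles the case $\beta<2/7$. Conversely,
\[
\nabla_1\cdot\nabla_2\,\Be\gamma_N^{(2)}=-(\Delta v)(x_1-x_2)\gamma_N^{(2)}+O_{L^2}(N^{3\beta-1}).
\]
By Lemma \ref{lm-mult}(b), the $L^2$ norm of the right side is
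\[
N^{7\beta/2-1}\big(\|\Delta V\|_2\,\|\gamma^{(2)}(t,x,x;\cdot)\|+o(1)\big),
\]
locally uniformly in $t$. If $\Gamma\ne0$, the leading coefficient is positive for every $t$, by Lemma \ref{lm-diag} and conservation of mass. This completes the proof of Theorem \ref{thm-main}. \qed

\subsection{Proof of Theorem \ref{thm-sharp}}
Now $\eps\ge1$. Write $\psi=\Phi_N(t)$. Pass to a subsequence along which $\gamma_N^{(2)}\to\gamma^{(2)}$ in $H^1$ and all marginals converge weak-*. For $F\in L^2(\R^6)$, let $\la F|\psi$ denote the partial inner product in $x_1,x_2$.

Fix $F\in\mathcal S(\R^6)$, and put $\chi=\la F|\psi$, $g_N=\gamma_N^{(2)}F$ and $g=\gamma^{(2)}F$. Then $\|R_2(g_N-g)\|\to0$. Choose a real $w\in C_c^\infty(\R^3)$ with $\int V\Delta w\ne0$. For $c\in C_c^\infty(\R^3)$, set
\[
F_N(x_1,x_2)=\ell^{-3/2}(\Delta w)\Big(\frac{x_1-x_2}\ell\Big)c(x_1).
\]
With $H'$ the Hamiltonian of the particles $3,\dots,N$, we have
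\begin{align}
\la F_N,v_{12}g_N\ra={}&\la F_N,(\Delta_1+\Delta_2)g_N\ra+\la F_N\otimes\chi,H_N\psi\ra-\la F_N\otimes H'\chi,\psi\ra\nonumber\\
&-\frac{N-2}N\sum_{i=1,2}\la F_N\otimes\chi,V_N(x_i-x_3)\psi\ra.\label{test}
\end{align}
We show that each term on the right is $o(\eps)$.

For the first, write $\Delta_1+\Delta_2=(\nabla_1+\nabla_2)^2-2\nabla_1\cdot\nabla_2$. Both $F_N$ and $(\nabla_1+\nabla_2)^2F_N$ tend weakly to zero in $L^2$, while $g_N$ and $\nabla_1\cdot\nabla_2g_N$ converge strongly. So this term is $o(1)$.

The energy bound gives $\|V_N(x_i-x_j)^{1/2}\psi\|\le C$. By the Cauchy-Schwarz inequality, $\|\la F|V_N(x_i-x_j)\psi\|\le C$ for $i\le2<j$. Also $\|v_{12}F\|\le C\eps\le CN$. Expanding $\la F|H_N\psi$, we find $\|H'\chi\|\le CN$. For the second and third terms, it thus suffices to prove
\[
N\|\la F_N|\psi'\|=o(\eps)\qquad\text{for }\psi'\in\{\psi,A\psi\}.
\]
If $\beta>2/3$, Lemmas \ref{lm-dom} and \ref{lm-mult}(b) bound the left side by
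\[
CN\|\1_{|x_1-x_2|\le C\ell}\,\psi'\|\le CN\ell^{3/2}=C/\eps.
\]
If $\beta=2/3$, then $\|R_2\psi'\|\le C$ by \eqref{ubound} and \eqref{fmult}. The identity $\Delta_2=\nabla_2\cdot(\nabla_1+\nabla_2)-\nabla_1\cdot\nabla_2$ shows that $\|R_2^{-1}F_N\|\le C\ell^2$, and $N\ell^2\to0$.

For the last term, $\|V_N(x_i-x_3)^{1/2}F_N\otimes\chi\|\le C$. Lemma \ref{lm-dom}, and Lemma \ref{lm-mult}(a) in $x_3$ and $x_{3-i}$, give
\[
\|V_N(x_i-x_3)^{1/2}\1_{|x_1-x_2|\le C\ell}\,\psi\|\le C\ell^{-1/2}\ell\to0.
\]

By Lemma \ref{lm-mult}(b), the left side of \eqref{test} equals
\[
\eps\Big(\int V\Delta w\cdot\int\overline{c(x)}g(x,x)\,dx+o(1)\Big).
\]
Since $c$ and $F$ are arbitrary, $\gamma^{(2)}(x,x;\cdot)=0$. By (F) and Lemma \ref{lm-diag}, $\gamma^{(2)}=0$. \qed

\section{Derivation Uniformly in Time}\label{sec-global}

\subsection{Proof of Theorem \ref{thm-uniform}}
We apply Cook's method to the marginals. The resulting bound uses only the energy per particle, and so is uniform in $N$. Call
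\[
J=|e_1\otimes\dots\otimes e_k\ra\la e_1'\otimes\dots\otimes e_k'|,\qquad e_j,e_j'\in\mathcal S(\R^3),
\]
a \emph{test operator}. Test operators span a dense subspace of the compact operators.

\begin{lemma}\label{lm-cook}
Let $0<\beta\le1$ and $\la\Phi_N,H_N\Phi_N\ra\le CN$. For every test operator $J$,
\[
\Big|\frac d{dt}\tr\big(J\,U(-t)\gamma_N^{(k)}(t)\big)\Big|\le C_J\la t\ra^{-3/2},
\]
with $C_J$ independent of $N$.
\end{lemma}

\begin{proof}
With $J_t=U(t)J$, the derivative equals
\begin{equation}\label{cook}
\frac iN\sum_{m\le k,\ j>m}\la\Phi_N,[V_N(x_m-x_j),J_t]\Phi_N\ra.
\end{equation}
The energy bound gives $\|V_N(x_m-x_j)^{1/2}\Phi_N\|\le C$. Integrating first in $x_m$, we find
\[
\|V_N(x_m-x_j)^{1/2}J_t\|_{\rm op}\le C_J\|V\|_1^{1/2}\|e^{it\Delta}e_m\|_\infty\le C_J\la t\ra^{-3/2}.
\]
The same holds for $J_t^*$. The sum has at most $kN$ terms.
\end{proof}

Put $\omega_N(t)=U(-t)\gamma_N^{(k)}(t)$ and $\omega(t)=U(-t)\gamma^{(k)}(t)$. By (S) and dominated convergence, $\omega$ extends to a trace norm continuous function on $[-\infty,\infty]$, with $\tr\,\omega=1$ throughout.

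Let $t_N\to t_*\in[-\infty,\infty]$ along some subsequence. By Lemma \ref{lm-cook}, the functions $\tr\,J\omega_N$ are equicontinuous on $[-\infty,\infty]$. They converge at each finite time, so $\omega_N(t_N)\rightharpoonup^*\omega(t_*)$. For positive operators, weak-* convergence and convergence of the traces imply trace norm convergence \cite{Simon}. Hence $\tr|\omega_N(t_N)-\omega(t_N)|\to0$. By compactness of $[-\infty,\infty]$, this proves \eqref{unif}. \qed

\subsection{Proof of Theorem \ref{thm-renorm}}
The first step is the compactness argument of \cite{ESY1}. The use of energy conservation to improve trace norm convergence is known in the mean field case; see \cite{AH}.

\emph{Step 1: identification of the limit.} By Lemma \ref{lm-cook} and the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence along which $\gamma_N^{(k)}(t)$ converges weak-* for all $k$ and $t$. By Section \ref{ssec-cons}, $\alpha_N^{(k)}(t)$ has the same limit, whose $\frh^1$ norm is at most $M^k$.

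We pass to the limit in \eqref{cook}. The terms with $j\le k$ are $O(1/N)$. In the others, we may take $j=k+1$. By the bounds in the proof of Lemma \ref{lm-cook}, replacing $\Phi_N$ by $G_{k+1}^{-1}\Phi_N$ costs $O(\lambda)$. With $R=R_{k+1}$, we are left with terms of the form
\[
\tr\big(\cK_NR\,\alpha_N^{(k+1)}R\big),\qquad\cK_N=R^{-1}J_tV_N(x_m-x_{k+1})R^{-1},
\]
and their analogues with $J_t$ on the right.

Each $\cK_N$ is compact. Indeed, $J_t$ has rank one in $x_1,\dots,x_k$, and in the last variable $\cK_N$ factors through the compact operator $S_{k+1}^{-1}(V_N^2*|e^{it\Delta}e_m'|^2)^{1/2}$. By \eqref{delta}, $\cK_N$ converges in norm to the same expression with $\delta_0$ in place of $V_N$. Since $R\alpha_N^{(k+1)}R$ is bounded in the trace class and converges weak-*, these terms converge.

Dominated convergence in time shows that the limit is a mild solution of the GP hierarchy. By (U), it equals $\Gamma$. So the whole sequence converges weak-* at every time.

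\emph{Step 2: mass and kinetic energy.} Both $\tr\,\gamma$ and $\tr(-\Delta)\gamma$ are weak-* lower semicontinuous on positive operators. Hence \eqref{noloss} forces each to converge at $t=0$. In particular, $\mu$ is carried by the unit sphere, and Theorem \ref{thm-uniform} gives \eqref{unif}. Next,
\begin{equation}\label{pot}
\sup_{t\in\R}\Big|\tr\,V_N(x_1-x_2)\gamma_N^{(2)}(t)-\int\|\phi_t\|_4^4\,d\mu\Big|\to0.
\end{equation}
To see this, replace $\gamma_N^{(2)}$ by $\alpha_N^{(2)}$, at the cost $O(\lambda)$. By \eqref{delta} and \eqref{abound}, both $V_N$ and $\delta_0$ can then be replaced by a fixed $V_{N_0}$, with an error that is uniformly small when $N_0$ is large. For this bounded potential, \eqref{unif} applies.

The quantities
\[
\tr(-\Delta)\gamma_N^{(1)}+\frac{N-1}{2N}\tr\,V_N\gamma_N^{(2)}\qquad\text{and}\qquad\int\Big(\|\nabla\phi_t\|^2+\frac12\|\phi_t\|_4^4\Big)d\mu
\]
are conserved. By \eqref{noloss} and \eqref{pot}, the kinetic energy therefore converges uniformly on $\R$. Subtracting the frequencies $|p_1|\le L$ by means of \eqref{unif}, we obtain
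\begin{equation}\label{tail}
\limsup_{N\to\infty}\ \sup_t\|\1_{|p_1|>L}S_1\Phi_N(t)\|^2\le\int\sup_t\|\1_{|p|>L}\phi_t\|_{H^1}^2\,d\mu.
\end{equation}
By (S), each orbit $\{e^{-it\Delta}\phi_t\}$ is precompact in $H^1$. So the right side tends to zero as $L\to\infty$.

\emph{Step 3: higher marginals.} Fix $k$, and let $\Pi_L$ project onto $\max_{j\le k}|p_j|\le L$. By \eqref{unif},
\[
\sup_t\|\Pi_L(\alpha_N^{(k)}-\gamma^{(k)})\Pi_L\|_{\frh^1}\to0.
\]
With $u=u_k(\Phi_N(t))$, we also have
\[
\|\alpha_N^{(k)}-\Pi_L\alpha_N^{(k)}\Pi_L\|_{\frh^1}\le2k^{1/2}\|u\|\,\|\1_{|p_1|>L}u\|.
\]
By \eqref{tight} and \eqref{tail}, this tends to zero uniformly in $t$ as $N\to\infty$ and then $L\to\infty$. The corresponding tail of $\gamma^{(k)}$ is controlled by the right side of \eqref{tail}. Thus $\sup_t\|\alpha_N^{(k)}-\gamma^{(k)}\|_{\frh^1}\to0$ for each $k$.

For $\xi M<1$, \eqref{abound} and dominated convergence in $k$ give the first assertion. The second follows from \eqref{gbound}. \qed

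\appendix

\section{Construction of initial data}\label{app-data}

Let $\beta<1$, $\phi\in H^1$, $\|\phi\|=1$, and $e=\|\nabla\phi\|^2+\frac12\|\phi\|_4^4$. We use an energy cutoff, as in \cite{ESY2}. The energy per particle of $\phi^{\otimes N}$ tends to $e$.

Let $q_1=1-|\phi\ra\la\phi|$ act on $x_1$. By Lemma \ref{lm-cook} and density, $\|q_1e^{isH_N/N}\phi^{\otimes N}\|\to0$ for each $s$. Fourier inversion then gives $\|q_1g(H_N/N)\phi^{\otimes N}\|\to0$ for every $g\in C_c^\infty(\R)$.

Given $0<\eta<1$, choose $g=1$ on $[0,e+\eta]$ and $g=0$ on $[e+2\eta,\infty)$. By Markov's inequality, $\|g(H_N/N)\phi^{\otimes N}\|$ is bounded below. Normalize this vector, and let $\eta\to0$ sufficiently slowly with $N$. The resulting data satisfy \eqref{energy}, have energy per particle at most $e+o(1)$, and have marginals converging in trace norm to $(|\phi\ra\la\phi|)^{\otimes k}$.

The proof of \eqref{pot} applies at $t=0$. Together with lower semicontinuity, it gives \eqref{noloss}. These data thus satisfy the hypotheses of Theorem \ref{thm-renorm}. By that theorem, they also satisfy those of Theorem \ref{thm-main} when $\beta<2/3$.

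\section{Collapsing and boardgame estimates}\label{app-KM}

We state the two results of Klainerman and Machedon \cite{KM} used in Section \ref{sec-derivation}, in the form given in \cite[Appendices A and B]{CP}; see also \cite{CT}. The first is
\begin{equation}\label{KM}
\|B^\pm_{j,h}U(t)\gamma^{(k+1)}\|_{L^2_{t\in\R}H^1}\le C\|\gamma^{(k+1)}\|_{H^1},
\end{equation}
with $C$ independent of $j,k,h$. The case $h\ne0$ follows from $h=0$ by translating $x_{k+1}$ and $x_{k+1}'$.

For the second, let $\Xi=(\Xi^{(k)})_k$ be a sequence of time dependent kernels, symmetric in $\ux_k$ and in $\ux_k'$. Define
\[
(\cJ\Xi)^{(k)}(t)=-i\int_0^t\Bm U(t-s)\Xi^{(k+1)}(s)\,ds.
\]
There is $C_0\ge2$, independent of $N,j,k,T$, such that for $I=[0,T]$,
\begin{equation}\label{board}
\|(\cJ^j\Xi)^{(k)}\|_{L^2_IH^1}\le C_0^k(C_0T^{1/2})^j\|\Xi^{(k+j)}\|_{L^2_IH^1}.
\end{equation}

\end{document}
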